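\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{defn}[thm]{Definition}
\newdefinition{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\Hk}{\mathcal H}
\newcommand{\wH}{\widetilde{\mathcal H}}
\newcommand{\wB}{\widetilde{\mathfrak B}}
\newcommand{\U}{\mathbf U}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\begin{frontmatter}
\title{Divided antisymmetrizers\\and mixed tensor superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend the Schur--Weyl duality of Dipper, Doty and Stoll from $\mathfrak{gl}_n$ to $\mathfrak{gl}(n|1)$, over every commutative ring and for every invertible $q$. The quantized walled Brauer algebra is in general too small for this. We show that the endomorphisms of mixed tensor superspace are spanned by oriented tangles containing at most one divided antisymmetrizer $y_{n+k}/[k]!$, and we give a basis and the relations. We then decide how many new generators are needed. Over a field of quantum characteristic $\ell$, none is needed if $\ell>n+1$, exactly one is needed if $(n+1)/2<\ell\le n+1$, and no finite set suffices if $\ell\le (n+1)/2$.
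\end{abstract}
\end{frontmatter}

\section*{Introduction}
The first half of Schur--Weyl duality says that a diagram algebra supplies all endomorphisms of a tensor space which commute with a group or a quantum group. For the general linear group and ordinary tensor space the diagrams are permutations, and the statement holds in every characteristic \cite{DP}. Dipper, Doty and Stoll \cite[Theorem 6.1]{DDS} proved it for quantum $\mathfrak{gl}_n$ and mixed tensor space $V^{\otimes r}\otimes {V^*}^{\otimes s}$, with the quantized walled Brauer algebra as diagram algebra. Their theorem holds over every commutative ring $R$ and for every invertible $q\in R$, and the kernel of the action is free of rank independent of $R$.

For general linear superalgebras the analogous statement is known in characteristic zero, for $q=1$ or generic $q$ \cite{BR,BS,Mit}. But here the scalars matter. For $q=1$ and odd characteristic $p$, Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} showed that permutations miss some invariants of $\mathrm{GL}(n|n')$ whenever $nn'\neq0$ and $n+n'\ge p$. They proposed to repair the theorem in two steps: show that the dimension of the endomorphism algebra is independent of $p$, and find the lattice in the rational group algebra which describes it. They carried this out for $\mathrm{GL}(2|1)$, $p=3$ and degree five, where one has to adjoin a third of the antisymmetrizer.

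In this paper we determine all invariants of the quantum supergroup $\U$ of $\mathfrak{gl}(n|1)$ on mixed tensor superspace, for all $n,r,s$ and all $R$ and $q$. Let $y_a$ be the antisymmetrizer in the Hecke algebra on $a$ strands. The elements
\[
\omega_k=y_{n+k}/[k]!
\]
act on tensor superspace over $\mathbb Z[q,q^{-1}]$, and hence over $R$. Theorem~\ref{main} states that $\End_\U(V^{\otimes r}\otimes {V^*}^{\otimes s})$ is spanned by the oriented tangles which contain at most one box labelled by some $\omega_k$. This algebra is free with an explicit basis, it commutes with base change, and the relations among the diagrams are explicit as well. Omitting the odd basis vector gives the theorem of \cite{DDS}, and putting $q=1$ completes both steps proposed in \cite{CEKO} for $\mathrm{GL}(n|1)$.

It is natural to ask whether finitely many of the $\omega_k$ generate the others under composition and tensor product with tangles. Theorem~\ref{generators} gives the exact answer. Over a field of quantum characteristic $\ell\le n+1$, the single map $\omega_\ell$ is enough if $n\le 2\ell-2$. If $n\ge2\ell-1$, the invariants are not finitely generated at all. For instance, in characteristic three one new generator describes the invariants of $\mathrm{GL}(2|1)$, $\mathrm{GL}(3|1)$ and $\mathrm{GL}(4|1)$ in all degrees, whereas $\mathrm{GL}(5|1)$ needs infinitely many.

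The passage between mixed and ordinary tensor space by bending strands is taken from \cite{DDS}. Our basis is a rescaled part of Murphy's basis \cite{Mur}, in the spirit of \cite{Har}, and we obtain it by a variant of the classical straightening argument. The results on generators rest on a product formula for the $\omega_k$, which we derive from quantum skew Howe duality \cite{CKM}. Our method requires the odd part of $V$ to have rank one, and we do not determine the invariants of $\mathfrak{gl}(n|n')$ when both $n$ and $n'$ exceed one.

\section{Oriented tangles with coupons}
Fix $n\ge1$. Put $\A=\mathbb Z[q,q^{-1}]$, $K=\mathbb Q(q)$ and $[k]=(q^k-q^{-k})/(q-q^{-1})$, with the usual factorials and binomial coefficients. Maps given by diagrams act on the right, and diagrams are read from top to bottom.

The Hecke algebra $\Hk_m$ over $\A$ has generators $T_1,\dots,T_{m-1}$, which satisfy the braid relations and $(T_i+q)(T_i-q^{-1})=0$. Let $*$ be the anti-automorphism fixing the $T_i$, and let $\sgn$ be the character $T_i\mapsto -q$. The antisymmetrizer
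\[
y_a=q^{-a(a-1)/2}\sum_{w\in\mathfrak S_a}(-q)^{l(w)}T_w
\]
satisfies $hy_a=y_ah=\sgn(h)y_a$ for $h\in\Hk_a$, and $\sgn(y_a)=[a]!$. Summing $q^{-ab}(-q)^{l(d)}T_d$ over minimal coset representatives $d$ gives an element $c_{a,b}$ with
\[
y_{a+b}=c_{a,b}(y_a\otimes y_b)=(y_a\otimes y_b)c_{a,b}^*,\qquad \sgn(c_{a,b})=\qb{a+b}{a}.
\]
Let $a+b=a'+b'$. Sorting the coset representatives into double cosets gives the Mackey formula
\begin{equation}\label{mackey}
y_{a+b}=\sum_i u_i\,(c_{i,a-i}\otimes c_{a'-i,\,b-a'+i})\,X_i\,(y_{a'}\otimes y_{b'}).
\end{equation}
Here $u_i$ is a unit of $\A$, and $X_i$ is the braid exchanging the two middle bands, of $a-i$ and $a'-i$ strands. The first $i$ and the last $b-a'+i$ strands of $X_i$ are straight. Either of the two bands may be chosen to lie in front: the bar involution $q\mapsto q^{-1}$, $T_i\mapsto T_i^{-1}$ fixes the antisymmetrizers and turns one version into the other.

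Let $I,J$ be sequences of symbols $\downarrow$ and $\uparrow$, possibly of different lengths. Let $\mathcal U_{I,J}$ be the $\A$-module of oriented tangles of type $(I,J)$ from \cite[\S1]{DDS}, with parameters $(q^{-1}-q,q^{n-1},[n-1])$. Suppose it is nonzero, and let $m$ be half the number of endpoints. For each of the $m!$ ways of joining starting points to end points, choose a tangle without closed cycles or self-crossings in which two strands cross at most once. Any such choice is a basis \cite[Corollary 1.5]{DDS}. Thus $\mathcal U_{\downarrow^m,\downarrow^m}=\Hk_m$. Moving endpoints along the boundary by cups, caps and crossings gives an isomorphism
\[
\beta:\Hk_m\to\mathcal U_{I,J},
\]
which we call \emph{bending}. For $I=J=(\downarrow^r\uparrow^s)$ the module $\mathcal U_{I,J}$ is the quantized walled Brauer algebra $\mathfrak B^{n-1}_{r,s}(q)$.

A \emph{coupon} is a box with $a$ inputs and $a$ outputs, labelled by an element of $K\otimes\Hk_a$. An oriented tangle containing coupons will be called a \emph{diagram}. By linearity it is an element of $K\otimes\mathcal U_{I,J}$, and coupons slide over and under strands. The coupons we need are
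\[
\omega_k=y_{n+k}/[k]!\qquad(k\ge0).
\]
Write $\tr$ for closing the last strand on the right. The standard skein relation $\tr(y_a)=[n-a]y_{a-1}$ gives
\begin{equation}\label{trace}
\tr(y_n)=0,\qquad \tr(\omega_k)=-\omega_{k-1}\quad(k\ge1).
\end{equation}

In a diagram of type $(\downarrow^m,\downarrow^m)$, the \emph{sources} are the top row and the output sides of the coupons. The \emph{sinks} are the bottom row and the input sides. We call a diagram \emph{banded} if, apart from a braid at each source and each sink, the strands from a given source to a given sink run parallel, and a band from a coupon to itself is its closure on the right.

\begin{lem}\label{banded}
Every diagram of type $(\downarrow^m,\downarrow^m)$ is an $\A$-linear combination of banded diagrams with the same coupons. If there is just one coupon $x$, these may be taken of the form $h(\tr^t(x)\otimes1)h'$ with $h,h'\in\Hk_m$.
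\end{lem}
\begin{proof}
Slide the coupons to the left edge and cut them out. An oriented tangle in a disc remains. Every way of joining its endpoints is realized by a banded diagram whose strands lie at distinct constant heights. Up to a power of $q$, such a tangle can be drawn without self-crossings and with any two strands crossing at most once. So these tangles form a basis. If there is one coupon, the four possible bands can be drawn without crossing each other.
\end{proof}

\begin{defn}
Let $\widetilde{\mathcal U}_{I,J}$ be the $\A$-span of the diagrams of type $(I,J)$ which have either no coupon or a single coupon $\omega_k$. We write $\wB_{r,s}$ for this module when $I=J=(\downarrow^r\uparrow^s)$, and $\wH_m$ when $I=J=(\downarrow^m)$. For $k\ge1$, let $F_k\subseteq\wH_m$ be the span of those diagrams whose coupon, if any, is an $\omega_j$ with $j\le k$.
\end{defn}

So $\wB_{r,s}$ is a bimodule over the quantized walled Brauer algebra, and bending identifies it with $\wH_{r+s}$.

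Let $\lambda$ be a partition of $m$ with column lengths $\mu_1\ge\mu_2\ge\cdots$, and put $k(\lambda)=\max(\mu_1-n,0)$. Let $\ft_\lambda$ be the tableau filled down successive columns. For a standard $\lambda$-tableau $\ft$, define $d(\ft)\in\mathfrak S_m$ by $\ft=\ft_\lambda d(\ft)$. The elements
\[
y^\lambda_{\fs\ft}=T_{d(\fs)}^*(y_{\mu_1}\otimes y_{\mu_2}\otimes\cdots)T_{d(\ft)}
\]
form a basis of $\Hk_m$, and those with $\mu_1\ge a$ span the ideal generated by $y_a\otimes1$ \cite{Mur}. We put $\omega^\lambda_{\fs\ft}=y^\lambda_{\fs\ft}/[k(\lambda)]!$.

\begin{lem}\label{murphy}
We have $F_k=\Hk_m+\sum_{j\le k}\Hk_m(\omega_j\otimes1)\Hk_m$, and the elements $y^\lambda_{\fs\ft}/[\min(k,k(\lambda))]!$ form a basis of $F_k$. In particular the $\omega^\lambda_{\fs\ft}$ form a basis of $\wH_m$.
\end{lem}
\begin{proof}
The first claim follows from Lemma~\ref{banded} and \eqref{trace}. The summand for $j$ is spanned by the elements $y^\lambda_{\fs\ft}/[j]!$ with $\mu_1\ge n+j$, which gives the second.
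\end{proof}

\section{The action on mixed tensor superspace}
Let $R$ be a commutative ring and let $q\in R$ be invertible. Let $V$ be free over $R$ with basis $v_1,\dots,v_{n+1}$, where only $v_{n+1}$ is odd. For a sequence $I$ of arrows, $V_I$ is the tensor product with a factor $V$ for each $\downarrow$ and a factor $V^*$ for each $\uparrow$.

Let $\U$ be the specialization to $R$ of the Lusztig form of $U_q(\mathfrak{gl}(n|1))$, including the binomial coefficients in the Cartan part. A map $V_I\to V_J$ is $\U$-linear if and only if it preserves weight spaces and commutes with the odd generators $e_n,f_n$ and with the divided powers $e_i^{(k)},f_i^{(k)}$ for $i<n$.

The space $V^{\otimes m}$ has a basis $v_w$ indexed by the words $w$ of length $m$ in the letters $1,\dots,n+1$. The weight of $w$ lists the multiplicities of its letters. The generator $f_i$ acts as
\[
\sum_{p=1}^m K_i^{\otimes (p-1)}\otimes f_i\otimes 1^{\otimes (m-p)},
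\]
where $f_iv_j=\delta_{ij}v_{i+1}$. Here $K_i$ is diagonal. It multiplies $v_i$ by $q$, it multiplies $v_{i+1}$ by $q^{-1}$ if $i<n$ and by $-q$ if $i=n$, and it fixes the other basis vectors. (The sign rule has been absorbed into $K_n$.) Let $(\ ,\ )$ be the bilinear form for which the $v_w$ are orthonormal. On each weight space, $e_i^{(k)}$ is a unit multiple of the transpose of $f_i^{(k)}$. Hence the transpose of a $\U$-linear endomorphism is $\U$-linear.

The Hecke algebra acts $\U$-linearly, and by symmetric matrices $T_p$, through
\[
v_wT_p=\begin{cases}
q^{-1}v_w& w_p=w_{p+1}\le n,\\
-qv_w& w_p=w_{p+1}=n+1,\\
v_{ws_p}& w_p<w_{p+1},\\
v_{ws_p}+(q^{-1}-q)v_w& w_p>w_{p+1}.
\end{cases}
\]
The Reshetikhin--Turaev functor for $\mathfrak{gl}(n|1)$ extends this to an action of all oriented tangles by $\U$-linear maps $V_I\to V_J$, compatible with concatenation and tensor product; see for example \cite{QS}. Its parameters are the ones fixed in Section~1. The matrices of cups, caps and crossings have entries in $\A$, so the functor is defined over $R$.

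\begin{lem}\label{integral}
Let $w$ be a word of length $a$. If a letter $i\le n$ is repeated in $w$, then $v_wy_a=0$. Otherwise let $j$ be the multiplicity of $n+1$ in $w$, and put $z=\sum_{w'}(-q)^{\mathrm{inv}(w')}v_{w'}$, summed over the rearrangements of $w$. Then
\[
v_wy_a=u\,[j]!\,(v_w,z)\,z,
\]
where $u$ is a power of $q$ depending only on $a$ and $j$. In particular $\omega_k$ acts on $V^{\otimes(n+k)}$ over $\A$.
\end{lem}
\begin{proof}
Let $w_0$ be the increasing rearrangement of $w$. Then $v_w=v_{w_0}T_d$ with $l(d)=\mathrm{inv}(w)$, so we may assume $w=w_0$. If $w_p=w_{p+1}\le n$, then $v_w$ is killed by $q^{-1}-T_p$, which is a left factor of $y_a$. Otherwise use $y_a=(y_{a-j}\otimes y_j)c^*_{a-j,j}$, and note that $y_j$ acts on $v_{n+1}^{\otimes j}$ by $[j]!$. Finally, if $a=n+k$ and no letter $i\le n$ is repeated, then $j\ge k$.
\end{proof}

Consequently every diagram with coupons $\omega_k$ acts over $\A$ and, by specialization, gives a $\U$-linear map over $R$. We obtain maps
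\[
\sigma:R\otimes_\A\widetilde{\mathcal U}_{I,J}\to\Hom_\U(V_I,V_J).
\]
Cups, caps and crossings are $\U$-linear. So bending also gives an isomorphism $\End_\U(V^{\otimes m})\to\Hom_\U(V_I,V_J)$, and it is compatible with $\sigma$.

\section{Lattice words}
We shall use two standard facts about $U_q(\mathfrak{sl}_2)$ and binomial coefficients. First, on the space of weight $d$ in the simple module of highest weight $d+2g$,
\begin{equation}\label{sl2}
f^{(t)}e^{(t)}\ \text{ acts as }\ \qb{g}{t}\qb{d+g+t}{t}.
\end{equation}
Second, let $g\ge1$ and let $P(t)$ be a constant times a product of $g-1$ factors $[t+c]$. Then
\begin{equation}\label{difference}
\sum_{t=0}^g(-1)^t\qb gt P(t)=0.
\end{equation}
Indeed, $P(t)$ is a linear combination of the $x^t$ with $x\in\{q^{g-1},q^{g-3},\dots,q^{1-g}\}$, and by the $q$-binomial theorem these $x$ are the roots of $\sum_t(-1)^t\qb gt x^t$.

Call $w$ a \emph{lattice word} if, for each $i<n$, every prefix contains at least as many letters $i$ as letters $i+1$, and if every prefix containing $n+1$ contains $n$. Call $\lambda$ a \emph{hook partition} if $\lambda_{n+1}\le1$. For a standard tableau $\ft$ of hook shape, let $w(\ft)$ be the word whose $p$-th letter is the row number of $p$, with all row numbers above $n$ replaced by $n+1$. This is a bijection from the standard tableaux of hook shape to the lattice words. If $\ft$ has shape $\lambda$, then $w(\ft)$ has weight $\bar\lambda=(\lambda_1,\dots,\lambda_n,k(\lambda))$.

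Let $N\subseteq V^{\otimes m}$ be the sum of the images of $f_n$ and of the $f_i^{(k)}$ with $i<n$ and $k\ge1$.

\begin{lem}\label{lattice}
The quotient $V^{\otimes m}/N$ is spanned by the $v_w$ with $w$ a lattice word.
\end{lem}
\begin{proof}
Order the words lexicographically, reading from the right. Suppose $w$ is not a lattice word, and write $w=uw'$, where $u$ is the shortest offending prefix. It suffices to show that $v_w$ is congruent modulo $N$ to a combination of larger words.

Suppose $u$ contains one more letter $i+1$ than letters $i$, where $i<n$. Then $v_u$ has weight $-1$ for the $i$-th copy of $U_q(\mathfrak{sl}_2)$. By \eqref{sl2} and \eqref{difference},
\[
v_u=\sum_{k\ge1}(-1)^{k-1}f_i^{(k)}e_i^{(k)}v_u.
\]
This identity holds over $K$, hence over $\A$ and over $R$. The other possibility is that $u=u'(n+1)$, where $u'$ contains neither $n$ nor $n+1$. Then $v_u=f_nv_{u'n}$.

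In both cases $v_w$ is a sum of terms $(f_i^{(k)}x)\otimes v_{w'}$ with $k\ge1$. By the coproduct formula, such a term differs from $f_i^{(k)}(x\otimes v_{w'})\in N$ by terms of the form $x'\otimes f_i^{(b)}v_{w'}$ with $b\ge1$. In these, some letters of $w'$ have been increased and none has been decreased. So they involve only larger words.
\end{proof}

\begin{lem}\label{triangular}
Let $\lambda$ be a hook partition. The elements $\omega^\lambda_{\fs\ft}$ kill every weight space whose weight is lexicographically greater than $\bar\lambda$. There are vectors $z_\ft$ of weight $\bar\lambda$ and a unit $u$ such that
\[
x\,\omega^\lambda_{\fs\ft}=u\,(x,z_\fs)\,z_\ft\qquad\text{for all $x$ of weight $\bar\lambda$.}
\]
The matrix of the $(z_\fs,v_{w(\ft)})$, indexed by the standard $\lambda$-tableaux, is unitriangular.
\end{lem}
\begin{proof}
Cut a word into blocks of lengths $\mu_1,\mu_2,\dots$. By Lemma~\ref{integral}, $\omega^\lambda_{\ft_\lambda\ft_\lambda}$ kills the word unless the letters $i\le n$ within each block are distinct. In that case its weight $\nu$ satisfies
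\[
\nu_1+\dots+\nu_i\le\sum_c\min(i,\mu_c)=\lambda_1+\dots+\lambda_i\qquad(i\le n).
\]
This proves the first claim. Equality for all $i$ means that each block is a rearrangement of the corresponding block of $w(\ft_\lambda)$. Let $z$ be the tensor product over the blocks of the vectors from Lemma~\ref{integral}, and put $z_\ft=zT_{d(\ft)}$. The formula follows from that lemma and the symmetry of the $T_p$.

Let $C_{p,i}(w)$ be the number of letters $\le i$ among the first $p$ letters of $w$. Write $w\preceq w'$ if $C_{p,i}(w)\ge C_{p,i}(w')$ for all $p,i$. The smaller of $w$ and $ws_p$ is obtained by replacing $C_{p,i}$ with $\min(C_{p-1,i}+1,C_{p+1,i})$. So passing to it preserves $\preceq$. We claim that
\[
z_\ft=v_{w(\ft)}+\text{a combination of $v_w$ with $w\succ w(\ft)$}.
\]
This is clear for $\ft=\ft_\lambda$. Otherwise $\ft=\ft's_p$, where $\ft'$ is standard, $T_{d(\ft)}=T_{d(\ft')}T_p$, and $p+1$ lies in a later column of $\ft'$ than $p$. Then $p+1$ lies in a strictly earlier row than $p$, and in one of the first $n$ rows. Hence $w'=w(\ft')$ has $w'_p>w'_{p+1}$, and $w(\ft)=w's_p\prec w'$. Now $v_{w'}T_p=v_{w(\ft)}+(q^{-1}-q)v_{w'}$. For $w\succ w'$, the vector $v_wT_p$ involves only $w$ and $ws_p$, and both are $\succ w(\ft)$ by the preceding observation. The claim follows by induction.
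\end{proof}

\begin{thm}\label{basis}
For all $R$ and $q$, the maps $\sigma(\omega^\lambda_{\fs\ft})$, where $\lambda$ runs through the hook partitions of $m$, form an $R$-basis of $\End_\U(V^{\otimes m})$.
\end{thm}
\begin{proof}
Given a linear relation, take the lexicographically largest $\bar\lambda$ which occurs, and restrict to that weight space. By Lemma~\ref{triangular}, the coefficients belonging to $\lambda$ vanish. So the maps are linearly independent.

Let $\varphi\neq0$ be $\U$-linear, and let $\nu$ be the lexicographically largest weight on which it is nonzero. The part $N_\nu$ of $N$ of weight $\nu$ comes from larger weights. It is therefore killed by $\varphi$ and by the transpose of $\varphi$. By Lemma~\ref{lattice}, the bilinear form $(x\varphi,x')$ on the $\nu$-weight space is determined by its values on lattice words. In particular $\nu=\bar\lambda$ for a hook partition $\lambda$. By Lemma~\ref{triangular}, some linear combination of the $\sigma(\omega^\lambda_{\fs\ft})$ takes the same values on these words, and it kills all larger weights. Subtract it from $\varphi$ and use induction on $\nu$.
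\end{proof}

\section{A product formula}
Let $j\ge j'\ge1$, and put $A=n+j$ and $B=n+j'$. For $0\le t\le B$ define
\[
Z_t=(1_A\otimes c_{t,B-t})\,(\omega_{j+t}\otimes y_{B-t})\,(1_A\otimes c^*_{t,B-t})\in\wH_{A+B},
\]
where $1_A$ is the identity on $A$ strands.

\begin{prop}\label{product}
For all $R$ and $q$, the following identity holds on $V^{\otimes(A+B)}$:
\begin{equation}\label{prod}
\omega_j\otimes\omega_{j'}=\sum_{t=j'}^{B}(-1)^{t-j'}\qb{t}{j'}\frac{[t-1]!}{[j'-1]!}\,Z_t.
\end{equation}
In particular, if $[j']=0$ in $R$, then $\omega_j\otimes\omega_{j'}$ acts as $Z_{j'}$.
\end{prop}
\begin{proof}
Both sides act over $\A$, so we may work over $K$. Put $Y_t=[j+t]!\,Z_t$, so that $Y_0=y_A\otimes y_B$. Let $W$ be the natural module of $U_q(\mathfrak{gl}_{A+B})$, on whose $(A+B)$-th tensor power $K\otimes\Hk_{A+B}$ acts faithfully. By quantum skew Howe duality \cite{CKM}, $\Lambda^AW\otimes\Lambda^BW$ is the space of weight $A-B$ in a $U_q(\mathfrak{sl}_2)$-module, and the divided powers act by ladders. In these terms $Y_t$ is the projection onto $\Lambda^AW\otimes\Lambda^BW$, followed by $f^{(t)}e^{(t)}$ and the inclusion.

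It follows that the $Y_t$ vanish on every simple module of the Hecke algebra except those whose partition has column lengths $(A+g,B-g)$, with $0\le g\le B$. On such a module \eqref{sl2} gives
\[
Y_t=\qb gt\qb{j-j'+g+t}{t}Y_0.
\]
Only hook partitions occur in $V^{\otimes(A+B)}$ over $K$ \cite{Mit}. So we may assume $B-g\le n$, that is, $g\ge j'$. Consider
\[
P(t)=\frac{[t-1][t-2]\cdots[t-j'+1]}{[j'-1]!}\prod_{c=j'+1}^{g}\frac{[t+j-j'+c]}{[j-j'+c]}.
\]
It has $g-1$ factors depending on $t$. We have $P(0)=(-1)^{j'-1}$ and $P(t)=0$ for $0<t<j'$. For $t\ge j'$,
\[
P(t)=\qb{t-1}{j'-1}\qb{j-j'+g+t}{t}\qb{j+t}{t}^{-1}.
\]
Therefore \eqref{difference} shows that, on $V^{\otimes(A+B)}$,
\[
Y_0=\sum_{t=j'}^B(-1)^{t-j'}\qb{t-1}{j'-1}\qb{j+t}{t}^{-1}Y_t.
\]
Dividing by $[j]!\,[j']!$ gives \eqref{prod}. For $t>j'$, the factor $[t-1]!/[j'-1]!$ is divisible by $[j']$.
\end{proof}

For $j'=1$ the difference of the two sides of \eqref{prod} is
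\[
\rho_j=\omega_j\otimes y_{n+1}+\sum_{t=1}^{n+1}(-1)^t[t]!\,Z_t\in\wH_{2n+j+1}.
\]
This is a multiple of the extremal projector of $U_q(\mathfrak{sl}_2)$, written in the Hecke algebra.

\begin{prop}\label{kernel}
The kernel of $\sigma:R\otimes_\A\wH_m\to\End_\U(V^{\otimes m})$ is generated as an $\Hk_m$-bimodule by the elements $\rho_j\otimes1$ with $1\le j\le m-2n-1$.
\end{prop}
\begin{proof}
These elements lie in the kernel. Let $\lambda$ be a partition which is not a hook partition, so that $\mu_2\ge n+1$, and put $j=k(\lambda)\ge1$. Then $\omega^\lambda_{\fs\ft}$ lies in the bimodule generated by $\omega_j\otimes y_{n+1}\otimes1$. Modulo $\rho_j$ it therefore lies in the bimodule generated by the $\omega_k\otimes1$ with $k>j$. That bimodule is contained in the span of the basis elements whose partitions have a longer first column. By descending induction on $\mu_1$, the quotient by the $\rho_j$ is spanned by the $\omega^\lambda_{\fs\ft}$ of hook shape. Now apply Theorem~\ref{basis}.
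\end{proof}

We also write $\sigma(F_k)$ for the $R$-span of the image of $F_k$.

\begin{cor}\label{top}
Let $k\ge2$ and $m=n+k$. There is a surjection
\[
\kappa:\End_\U(V^{\otimes m})\to R/([k],[n+1]!)
\]
with kernel $\sigma(F_{k-1})$ and $\kappa(\omega_k)=1$. For $h,h'\in\Hk_m$ it satisfies $\kappa(h\varphi h')=\sgn(h)\kappa(\varphi)\sgn(h')$. It vanishes on $\End_\U(V^{\otimes(m-1)})\otimes1$.
\end{cor}
\begin{proof}
By Lemma~\ref{murphy}, $\wH_m/F_{k-1}\cong\A/([k])$. It is generated by $\omega_k$, so $\Hk_m$ acts on both sides by $\sgn$. By Theorem~\ref{basis} and Proposition~\ref{kernel}, it remains to tensor with $R$ and factor out the $\rho_j$ with $j+n+1\le k$. If $j+n+1<k$, then $\rho_j\otimes1\in F_{k-1}$. If $j+n+1=k$, then $Z_{n+1}=\omega_k$, and $\rho_j\equiv\pm[n+1]!\,\omega_k$ modulo $F_{k-1}$. This last case is absent only when $k\le n+1$, and then $[k]$ divides $[n+1]!$ anyway. The final assertion follows from Theorem~\ref{basis} in degree $m-1$.
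\end{proof}

\section{Diagrams with several coupons}
In this section $R$ is a field. Its \emph{quantum characteristic} $\ell$ is the least positive integer with $[\ell]=0$, or $\infty$ if there is none. Thus $[k]=0$ if and only if $\ell$ divides $k$. We assume that $\ell\le n+1$, that $k$ is a positive multiple of $\ell$, and that $m=n+k$. Then $\kappa$ takes its values in $R$. We identify a diagram with the map by which it acts.

\begin{lem}\label{vanish}
Suppose $n\ge2\ell-1$. Let $D$ be a diagram of type $(\downarrow^m,\downarrow^m)$ with at least two coupons, all of the form $\omega_j$ with $j$ a positive multiple of $\ell$. Then $\kappa(D)=0$.
\end{lem}
\begin{proof}
Slide two of the coupons next to each other. By Proposition~\ref{product}, we may replace $\omega_j\otimes\omega_{j'}$ by $Z_{j'}$, which is a combination of diagrams with the coupons $\omega_{j+j'}$ and $y_n$. Repeat this until only one coupon $\omega_i$ is left. Keep one of the coupons $y_n$ and expand the others into braids. By Lemma~\ref{banded}, we may thus assume that $D$ is banded, with coupons $\omega_i$ and $y_n$.

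If the band from $y_n$ to itself is not empty, then $D=0$ by \eqref{trace}. Otherwise the $n$ inputs of $y_n$ belong to two bands, one from $\omega_i$ and one from the top row. As $n\ge2\ell-1$, one of these bands has at least $\ell$ strands. Factor $y_\ell$ off $y_n$ on $\ell$ of those strands, and slide it back along the band to its source. If the source is $\omega_i$, then $y_\ell$ is absorbed and contributes $[\ell]!=0$. If the source is the top row, then $D=h\varphi$, where $\varphi$ is $\U$-linear and $h\in\Hk_m$ has $y_\ell$ as a factor. Hence $\kappa(D)=\sgn(h)\kappa(\varphi)=0$.
\end{proof}

\begin{lem}\label{nonvanish}
Suppose $n\le2\ell-2$ and $k\ge2\ell$. Then there is a diagram $D$ of type $(\downarrow^m,\downarrow^m)$, with coupons $\omega_{k-\ell}$ and $\omega_\ell$, such that $\kappa(D)\ne0$.
\end{lem}
\begin{proof}
Write $n=a+b$ with $0\le a,b<\ell$. In $\omega_{k-\ell}\otimes\omega_\ell$ make two connections, both in the gap between the coupons:
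\begin{itemize}
\item join the last $a$ outputs of the first coupon to the first $a$ inputs of the second, by a band lying in front of everything;
\item join the first $b$ outputs of the second coupon to the last $b$ inputs of the first, by a band lying behind everything.
\end{itemize}
The resulting diagram $D$ has $m$ inputs and $m$ outputs. The remaining $\ell+b$ inputs and $\ell+a$ outputs of the second coupon lie at the right end of the boundary. We call them \emph{free}.

By Proposition~\ref{product}, we may replace the two coupons by
\[
Z_\ell=(1\otimes c_{\ell,n})(\omega_k\otimes y_n)(1\otimes c_{\ell,n}^*).
\]
Over $K$, the middle factor is divisible on both sides by $1\otimes y_\ell\otimes y_n$. So we may use \eqref{mackey} to expand $c_{\ell,n}$ and $c^*_{\ell,n}$. The identities obtained hold over $\A$ and specialize to $R$. We make three expansions.

First expand $c_{\ell,n}$ with respect to the $a$ joined and the $\ell+b$ free inputs. In the term with index $i$, exactly $i$ joined inputs lead to $\omega_k$. The coupon $y_n$ then receives $a-i$ joined inputs and, to their right, $b+i$ free ones.

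Next expand $c^*_{\ell,n}$ in the same way, with index $i'$. Now $y_n$ has $b-i'$ joined outputs and, to their right, $a+i'$ free ones.

Finally expand $y_n$ itself by \eqref{mackey}, with index $t$, for the decompositions $(a-i,b+i)$ of its inputs and $(b-i',a+i')$ of its outputs.

In each resulting term, the Hecke algebra elements acting on free strands can be moved to the top and bottom rows. Between them, the last $i+i'+t$ strands run straight from top to bottom and meet nothing else. By Corollary~\ref{top}, $\kappa$ kills the term unless $i=i'=t=0$.

Consider this remaining term. The free inputs carry $c_{\ell,b}$ and $y_b$, and the free outputs carry $y_a$ and $c^*_{\ell,a}$. In the three uses of \eqref{mackey}, choose the crossings so that the band of $a$ strands is always in front and the band of $b$ strands is always behind. The first band now leads from $\omega_k$ to the bottom row, and the second leads from the top row to $\omega_k$. Each can be straightened in its own layer, at the cost of a braid and a power of $q$. All other strands join $\omega_k$ directly to the boundary. So, apart from the four elements just listed, the term is a unit times $h\omega_kh'$ for braids $h,h'$. Hence $\kappa(D)$ is a unit times
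\[
\qb{\ell+a}{a}[a]!\,\qb{\ell+b}{b}[b]!=\prod_{c=1}^a[\ell+c]\prod_{c=1}^b[\ell+c].
\]
This is nonzero because $a,b<\ell$.
\end{proof}

\section{Schur--Weyl duality}
We can now state the main results. Let $f^\lambda$ be the number of standard $\lambda$-tableaux.

\begin{thm}[first part of Schur--Weyl duality for mixed tensor superspace]\label{main}
Let $R$ be any commutative ring, let $q\in R$ be invertible, and let $r,s\ge0$ and $m=r+s$. Then
\[
\End_\U(V^{\otimes r}\otimes{V^*}^{\otimes s})=\sigma(R\otimes_\A\wB_{r,s}).
\]
More precisely:
\begin{enumerate}
\item The images of the $\beta(\omega^\lambda_{\fs\ft})$ with $\lambda\vdash m$ and $\lambda_{n+1}\le1$ form an $R$-basis of the endomorphism algebra. Its rank is $\sum_{\lambda_{n+1}\le1}(f^\lambda)^2$, and its formation commutes with arbitrary base change.
\item The kernel of $\sigma$ is free over $R$ of rank $\sum_{\lambda_{n+1}\ge2}(f^\lambda)^2$. It is spanned by the elements $\beta(h(\rho_j\otimes1)h')$ with $h,h'\in\Hk_m$ and $1\le j\le m-2n-1$.
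\end{enumerate}
The same holds for $\widetilde{\mathcal U}_{I,J}$ and $\Hom_\U(V_I,V_J)$, whenever $(I,J)$ is the type of a tangle with $2m$ endpoints.
\end{thm}
\begin{proof}
Bending reduces everything to $V^{\otimes m}$. There the first part is Theorem~\ref{basis}, and the spanning set of the kernel is given by Proposition~\ref{kernel}. By Lemma~\ref{murphy}, the $\omega^\lambda_{\fs\ft}$ of hook shape are part of a basis of $R\otimes_\A\wH_m$. They span a complement to the kernel, so the kernel is free of the stated rank.
\end{proof}

For a set $S$ of $\U$-linear maps between the spaces $V_I$, let $\langle S\rangle$ consist of all maps obtained from $S$ and the oriented tangles by composition, tensor product and linear combination. We say that $S$ \emph{generates the invariants} if $\langle S\rangle$ contains every $\U$-linear map between these spaces. Such maps preserve weights, so they are all covered by Theorem~\ref{main}. Thus $S$ generates the invariants if and only if $\langle S\rangle$ contains every $\omega_k$.

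\begin{thm}\label{generators}
Let $R$ be a field of quantum characteristic $\ell$.
\begin{enumerate}
\item If $\ell>n+1$, the oriented tangles alone give all invariants.
\item If $(n+1)/2<\ell\le n+1$, they do not, but the single map $\omega_\ell$ generates the invariants.
\item If $\ell\le(n+1)/2$, the maps $\omega_\ell,\omega_{2\ell},\omega_{3\ell},\dots$ generate the invariants, and none of them is generated by its predecessors. No finite set generates the invariants.
\end{enumerate}
\end{thm}
\begin{proof}
The maps $\omega_0$ and $\omega_1$ lie in the Hecke algebra. Let $k\ge2$. If $\ell>n+1$, or if $\ell$ does not divide $k$, then $\omega_k\in\sigma(F_{k-1})$ by Corollary~\ref{top}. Induction proves the first part. It also shows, for every $k$, that
\begin{equation}\label{multiples}
\langle\omega_j:j<k\rangle=\langle\omega_j:0<j<k,\ \ell\mid j\rangle.
\end{equation}

Now let $\ell\le n+1$. Then $\kappa(\omega_\ell)=1$, while $\kappa$ kills the Hecke algebra. So $\omega_\ell$ is not a combination of tangles.

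Suppose $n\le2\ell-2$, and let $k\ge2\ell$ be a multiple of $\ell$. For the diagram $D$ of Lemma~\ref{nonvanish}, we have $D-\kappa(D)\omega_k\in\sigma(F_{k-1})$ and $\kappa(D)\ne0$. Hence $\omega_k\in\langle\omega_j:j<k\rangle$, and the second part follows by induction.

Suppose $n\ge2\ell-1$, and let $k$ be a positive multiple of $\ell$. By \eqref{multiples}, an endomorphism of $V^{\otimes(n+k)}$ in $\langle\omega_j:j<k\rangle$ is a combination of diagrams whose coupons are $\omega_j$ with $0<j<k$ and $\ell\mid j$. Those with at most one coupon lie in $\sigma(F_{k-1})$, so $\kappa$ kills them. It kills the others by Lemma~\ref{vanish}. Since $\kappa(\omega_k)=1$, we conclude that $\omega_k\notin\langle\omega_j:j<k\rangle$. Finally, by Theorem~\ref{main}, every finite set of $\U$-linear maps lies in $\langle\omega_j:j<k\rangle$ for all large $k$.
\end{proof}

\begin{cor}
Let $R$ be any commutative ring and let $q\in R$ be invertible. Some finite set generates the invariants if and only if $[\lceil n/2\rceil]!$ is invertible in $R$. In that case the single map $\omega_{n+1}$ generates them.
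\end{cor}
\begin{proof}
The spaces of $\U$-linear maps are free of finite rank and commute with base change. So a set generates over $R$ if and only if it generates over every residue field at a maximal ideal. The element $[\lceil n/2\rceil]!$ is invertible exactly when each of these fields has $\ell>(n+1)/2$. By \eqref{trace}, $\langle\omega_{n+1}\rangle$ contains every $\omega_j$ with $j\le n+1$. Now apply Theorem~\ref{generators}.
\end{proof}

\begin{rem}
If the letter $n+1$ is omitted, the arguments of Section~3 apply with the partitions having at most $n$ rows. Then $k(\lambda)=0$ throughout, so no division occurs. Bending, with the tangle parameters of $\mathfrak{gl}_n$, gives Theorem~6.1 of \cite{DDS} and the freeness of the kernel.

For $q=1$, $n=2$ and a field of characteristic three, Corollary~\ref{top} shows that permutations fail to give all invariants in each degree $2+3i$ with $i\ge1$. In degree five, Theorem~\ref{main} gives an algebra of dimension $120$, spanned by the permutations and $\omega_3=y_5/6$. Both facts agree with \cite{CEKO}. Theorem~\ref{generators} shows that this one map of degree five accounts for the missing invariants in all higher degrees.
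\end{rem}

\begin{thebibliography}{99}
\bibitem{BR} A. Berele, A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, Adv. Math. 64 (1987) 118--175.
\bibitem{BS} J. Brundan, C. Stroppel, Gradings on walled Brauer algebras and Khovanov's arc algebra, Adv. Math. 231 (2012) 709--773.
\bibitem{CKM} S. Cautis, J. Kamnitzer, S. Morrison, Webs and quantum skew Howe duality, Math. Ann. 360 (2014) 351--390.
\bibitem{CEKO} K. Coulembier, P. Etingof, A. Kleshchev, V. Ostrik, Super invariant theory in positive characteristic, arXiv:2211.11933.
\bibitem{DP} C. De Concini, C. Procesi, A characteristic free approach to invariant theory, Adv. Math. 21 (1976) 330--354.
\bibitem{DDS} R. Dipper, S. Doty, F. Stoll, The quantized walled Brauer algebra and mixed tensor space, arXiv:0806.0264.
\bibitem{Har} M. H\"arterich, Murphy bases of generalized Temperley--Lieb algebras, Arch. Math. 72 (1999) 337--345.
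\bibitem{Mit} H. Mitsuhashi, Schur--Weyl reciprocity between the quantum superalgebra and the Iwahori--Hecke algebra, arXiv:math/0506156.
\bibitem{Mur} G. E. Murphy, The representations of Hecke algebras of type $A_n$, J. Algebra 173 (1995) 97--121.
\bibitem{QS} H. Queffelec, A. Sartori, Mixed quantum skew Howe duality and link invariants of type $A$, J. Pure Appl. Algebra 223 (2019) 2733--2779.
\end{thebibliography}
\end{document}
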